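\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Sy}{\mathrm{S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The $m$-DCI property of generalized quaternion groups]
{A short proof of the $m$-DCI theorems for generalized quaternion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group has the $m$-DCI property if any two of its isomorphic Cayley digraphs of valency $m$ are related by a group automorphism. Let $\Q_{4n}$ be the generalized quaternion group of order $4n$, where $n\geq3$, and let $1\leq m\leq 2n-1$. Xie, Feng and Xia proved that if $\Q_{4n}$ has the $m$-DCI property, then $n$ is odd and $p^2\nmid n$ for all primes $p<m$, and that the converse holds when $n$ is a prime power. We give a short proof of both results, using only Sylow theory and Babai's criterion. The proof includes the fact that $\Q_{4p}$ is a DCI-group for every odd prime $p$, which the original proof takes from the literature.
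\end{abstract}
\maketitle

\section{Introduction}

All groups and digraphs here are finite. For a group $G$ and a subset $S\subseteq G\setminus\{1\}$, the \emph{Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,sg)$, with $g\in G$ and $s\in S$, as arcs. Its \emph{valency} is $|S|$. Call $S$ and $T$ \emph{equivalent} if $S^\sigma=T$ for some $\sigma\in\Aut(G)$. Equivalent subsets give isomorphic digraphs. If, conversely, every $T$ with $\Cay(G,T)\cong\Cay(G,S)$ is equivalent to $S$, then $S$ is a \emph{CI-subset} and $\Cay(G,S)$ is a \emph{CI-digraph}. The group $G$ has the \emph{$m$-DCI property} if all $m$-subsets of $G\setminus\{1\}$ are CI-subsets, and it is a \emph{DCI-group} if this holds for all $m$.

The subject began with a conjecture of \'Ad\'am~\cite{Ad} on cyclic groups. Elspas and Turner~\cite{ET} found counterexamples, and Muzychuk~\cite{Mu1,Mu2} eventually determined the cyclic DCI-groups. Kov\'acs and Somlai~\cite{KSo} recently showed that dihedral groups of square-free order are DCI-groups. P\'alfy~\cite{Pa} gives the present list of candidates for DCI-groups.

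The problem of describing the groups with the $m$-DCI property was raised by Li, Praeger and Xu~\cite{LPX}. For cyclic groups see Li~\cite{Li1} and Kov\'acs and \v{S}inkovec~\cite{KSi}, and for dihedral groups see Xie, Feng and Kwon~\cite{XFK}. Our subject is the \emph{generalized quaternion group}
\[
\Q_{4n}=\langle a,b\mid a^{2n}=1,\ b^2=a^n,\ a^b=a^{-1}\rangle,\qquad n\geq3.
\]
Ma~\cite{Ma} treated valencies at most $3$ for this group, and Jin, Ma and Meng~\cite{JMM} treated undirected graphs of valency $4$. Taking complements in $G\setminus\{1\}$ preserves CI-subsets, so only the range $1\leq m\leq 2n-1$ matters. The following results are due to Xie, Feng and Xia~\cite{XFX}.

\begin{thm}\label{th1}
Let $n\geq3$ and $1\leq m\leq 2n-1$. If $\Q_{4n}$ has the $m$-DCI property, then $n$ is odd and $p^2\nmid n$ for every prime $p\leq m-1$.
\end{thm}

The case $m=2n-1$ gives a corollary.

\begin{cor}
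For $n\geq3$, the group $\Q_{4n}$ can be a DCI-group only if $n$ is odd and square-free.
\end{cor}

For prime powers the conditions of Theorem~\ref{th1} are also sufficient.

\begin{thm}\label{th2}
Let $n=p^\ell\geq3$ with $p$ prime, and let $1\leq m\leq 2n-1$. Then $\Q_{4n}$ has the $m$-DCI property if and only if $p$ is odd and either $\ell=1$ or $m\leq p$.
\end{thm}

The proof in~\cite{XFX} uses three theorems of Li on Cayley digraphs of cyclic groups, Ma's theorem on valency $3$, the conjugacy of nilpotent Hall subgroups, regular $p$-groups, and normal quotients of locally primitive digraphs. For $\ell=1$ it quotes a theorem of Muzychuk. That case also follows from the work of Li, Lu and P\'alfy~\cite{LLP} on undirected graphs, whose proof applies to digraphs, as noted in~\cite{Pa}.

The proof given here needs none of these results. For Theorem~\ref{th1}, a different choice of connection sets removes the case distinctions modulo $8$ and modulo $p$. Theorem~\ref{th2} rests on two observations. First, two regular subgroups are conjugate as soon as they agree on one orbit of each factor of a factorization (Lemma~\ref{two-orbits}). Second, in valency at most $p$, a single automorphism of order $p$ determines the connection set of any possible counterexample (Lemma~\ref{connected}). The arguments retained from earlier papers are identified where they occur. Statements of~\cite{XFX} are numbered as in its arXiv version.

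Section~2 contains the preliminaries, Section~3 proves Theorem~\ref{th1}, and Section~4 proves Theorem~\ref{th2}.

\section{Preliminaries}

Permutations act on the right. For an element $g$ of a group $K$, let $R(g)$ be the permutation $x\mapsto xg$ of $K$. Then $R(K)$ is a regular group of automorphisms of every Cayley digraph of $K$. If $A$ is a permutation group on $K$, then $A_1$ denotes the stabilizer of the identity. The only result on Cayley digraphs that we quote is Babai's criterion~\cite{Babai}.

\begin{pro}\label{babai}
Let $\Gamma$ be a Cayley digraph of $K$. Then $\Gamma$ is a CI-digraph if and only if the regular subgroups of $\Aut(\Gamma)$ isomorphic to $K$ form one conjugacy class.
\end{pro}

In $\Q_{4n}$, each element outside $\langle a\rangle$ has order $4$ and inverts $a$. Hence $\langle a\rangle$ is characteristic, and $a^n$ is the only involution and is central. The extension property in the next lemma is due to Ma~\cite[Lemma~2.4]{Ma}. We include the short proof.

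\begin{lem}\label{subgroups}
Let $G=\Q_{4n}$, where $n$ is a power of an odd prime $p$.
\begin{enumerate}[{\rm (a)}]
\item Each subgroup $K$ of $G$ has the form $H\rtimes\langle c\rangle$, where $H=K\cap\langle a^2\rangle$ and $|c|$ divides $4$. The element $c$ inverts $H$ if $|c|=4$, and centralizes $H$ otherwise.
\item For $d\mid n$ and $e\mid4$, the group $\Aut(G)$ is transitive on the pairs $(h,c)\in G\times G$ with $|h|=d$ and $|c|=e$.
\item Subgroups of $G$ of equal order are isomorphic, and all isomorphisms between subgroups extend to automorphisms of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
As $n$ is odd, $G=\langle a^2\rangle\rtimes\langle b\rangle$, and the elements of order $4$ are exactly those outside $\langle a\rangle$. This gives (a), with $\langle c\rangle$ a Sylow $2$-subgroup of $K$. Any $x,y\in G$ with $|x|=n$ and $|y|=4$ yield the presentation $G=\langle x,y\mid x^n=y^4=1,\ x^y=x^{-1}\rangle$, so $\Aut(G)$ is transitive on these pairs $(x,y)$. Every pair in (b) has the form $(x^{n/d},y^{4/e})$, and (b) follows. By (a), a subgroup of order $de$ is generated by a pair as in (b), so (b) implies (c).
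\end{proof}

\section{Proof of Theorem~\ref{th1}}

Let $G=\Q_{4n}$. Call $vu^{-1}$ the \emph{label} of a pair $(u,v)$ of elements of $G$. If $|S|=|T|$, then a permutation of $G$ is an isomorphism from $\Cay(G,S)$ to $\Cay(G,T)$ provided that it sends pairs with label in $S$ to pairs with label in $T$.

In the first lemma, the permutation $\varphi$ and the examples with $m\leq3$ come from~\cite[Lemma~3.1]{XFX}. The difference is that one fixed set $F$ serves for all $m\geq4$.

\begin{lem}\label{even}
If $n\geq4$ is even and $1\leq m\leq 2n-1$, then $G$ does not have the $m$-DCI property.
\end{lem}

\begin{proof}
Since $\langle a\rangle$ is characteristic, it is enough to find $m$-subsets $S$ and $T$ with $\Cay(G,S)\cong\Cay(G,T)$ and $|S\cap\langle a\rangle|\neq|T\cap\langle a\rangle|$. For $m\leq3$, put $c=a^{n/2}$, $S=\{c,\dots,c^m\}$ and $T=\{b,\dots,b^m\}$. Both digraphs consist of $n$ copies of $\Cay(\mathbb{Z}_4,\{1,\dots,m\})$.

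Let $m\geq4$. The subgroup $M=\langle a^2,b\rangle$ has index $2$. Conjugation by $b$ has orbits of length at most $2$ on $M\setminus\{1\}$, and it fixes $b$. So there is a subset $E\subseteq M\setminus\{1\}$ with $E^b=E$ and $|E|=m-4$. Put
\[
F=\{a,a^{-1},a^{n+1},a^{n-1}\},\qquad S=E\cup F,\qquad T=E\cup bF.
\]
Then $|S|=|T|=m$ and $|S\cap\langle a\rangle|=|T\cap\langle a\rangle|+4$. Let $\varphi$ fix $M$ pointwise and send each $g\notin M$ to $bg$. For $s\in E$, the image of $(g,sg)$ has label $s$ if $g\in M$, and $bsb^{-1}$ otherwise. Both labels lie in $E$. For $s\in F$, the image has label $bs$ if $g\in M$, and $sb^{-1}=ba^ns^{-1}$ otherwise. Both labels lie in $bF$. Hence $\varphi$ is the required isomorphism.
\end{proof}

The second lemma is a variant of~\cite[Lemma~3.2]{XFX}, and its isomorphism is an instance of~\cite[Lemma~3.1]{XFK}.

\begin{lem}\label{square}
If $p$ is an odd prime with $p^2\mid n$ and $p+1\leq m\leq 2n-1$, then $G$ does not have the $m$-DCI property.
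\end{lem}

\begin{proof}
Take $u\in\langle a\rangle$ of order $p^2$, and put $z=u^p$ and $P=\langle z\rangle\unlhd G$. Write $m-1=kp+j$ with $0\leq j<p$, so that $1\leq k<2n/p$. Let $C$ be the union of $uP$ and $k-1$ of the $2n/p$ cosets of $P$ outside $\langle a\rangle$. Let $E$ consist of $z$ and $j$ elements of $a^nP$. Then
\[
S=C\cup E\quad\text{and}\quad T=C\cup E^{-1}
\]
have size $m$.

Let $M=P\times\langle a^n\rangle$. Define $\varphi$ by $(yt)^\varphi=y^{-1}t$, where $y\in M$ and $t$ runs through a right transversal of $M$ in $G$. Since $y^2\in P$, the permutation $\varphi$ fixes each coset of $P$ setwise, so it sends pairs with label in $C$ to pairs with label in $C$. Since $M$ is abelian, it sends a pair with label $s\in E$ to a pair with label $s^{-1}$. Thus $\Cay(G,S)\cong\Cay(G,T)$.

Suppose that $S^\sigma=T$ with $\sigma\in\Aut(G)$. The only element of order $p$ in $T$ is $z^{-1}$, and the elements of order $p^2$ in $T$ are those of $uP$. So $z^\sigma=z^{-1}$ and $u^\sigma\in uP$. The latter gives $z^\sigma=(u^\sigma)^p=z$, a contradiction.
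\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Lemma~\ref{even} shows that $n$ is odd, which also settles $p=2$. Lemma~\ref{square} deals with the odd primes $p\leq m-1$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

We begin with a criterion valid for all digraphs. It follows the usual method of finding a conjugating element in the $2$-closure of the group generated by two regular subgroups (see, for instance,~\cite{Mo}).

\begin{lem}\label{two-orbits}
Let $\theta\colon X\to Y$ be an isomorphism between regular subgroups of $\Aut(\Gamma)$, where $\Gamma$ is a digraph, and let $X=BH$ with $B,H\leq X$. If some vertex $\omega$ satisfies $\omega^{g^\theta}=\omega^g$ for all $g\in B\cup H$, then $X$ and $Y$ are conjugate in $\Aut(\Gamma)$.
\end{lem}

\begin{proof}
The permutation $f\colon\omega^g\mapsto\omega^{g^\theta}$, where $g\in X$, satisfies $f^{-1}gf=g^\theta$ for all $g\in X$. It remains to show that $f\in\Aut(\Gamma)$. Given $g_1,g_2\in X$, write $g_2g_1^{-1}=uh^{-1}$ with $u\in B$ and $h\in H$, and put $g=h^{-1}g_1$. Then $g_1=hg$ and $g_2=ug$. So the pair $(\omega^{g_1},\omega^{g_2})$ equals $(\omega^h,\omega^u)^g$, and by hypothesis its image under $f$ equals $(\omega^h,\omega^u)^{g^\theta}$. Each of these is an arc exactly when $(\omega^h,\omega^u)$ is an arc.
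\end{proof}

In Lemmas~\ref{sylow}--\ref{connected}, let $n$ be a power of an odd prime $p$, and let $K=H\rtimes\langle c\rangle$ be a subgroup of $\Q_{4n}$, written as in Lemma~\ref{subgroups}(a). Put
\[
\Gamma=\Cay(K,S),\qquad A=\Aut(\Gamma).
\]
The orbits of $R(H)$ are the cosets of $H$. Let $W\leq\mathrm{Sym}(K)$ be the direct product of the groups that $R(H)$ induces on these orbits. The use of a short orbit of a $2$-group in the next proof is taken from~\cite[Lemma~4.1]{XFX}.

\begin{lem}\label{sylow}
If $W$ contains a Sylow $p$-subgroup of $A$, then $\Gamma$ is a CI-digraph.
\end{lem}

\begin{proof}
Let $X=R(K)$, and let $Y\cong K$ be a regular subgroup of $A$. Denote their Sylow $p$-subgroups by $H_X$ and $H_Y$. After conjugating $Y$, we may assume that $H_Y\leq W$. Being semiregular of order $|H|$, the group $H_Y$ then induces on each coset of $H$ the same regular group as $H_X$. So $W$ arises from $H_Y$ just as it does from $H_X$, and both $X$ and $Y$ normalize $W$. Conjugating $Y$ within $\langle X,Y\rangle$ therefore preserves the condition $H_Y\leq W$. By Sylow's theorem we may thus also assume that $X$ and $Y$ have Sylow $2$-subgroups $B_X$ and $B_Y$ generating a $2$-group $D$.

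Put $e=|c|$. The orbit lengths of $D$ are powers of $2$ divisible by $e$, and their sum is $e|H|$ with $|H|$ odd. Hence some orbit $\Delta$ has length $e$, and $B_X$ and $B_Y$ are regular on it. Since $e$ divides $4$, a Sylow $2$-subgroup of $\Sy_e$ has only one cyclic subgroup of order $e$. So $B_X$ and $B_Y$ induce the same group on $\Delta$.

Fix $\omega\in\Delta$. Choose generators $x$ of $H_X$ and $y$ of $H_Y$ that agree on the coset $\omega H$, and generators $u$ of $B_X$ and $v$ of $B_Y$ that agree on $\Delta$. By Lemma~\ref{subgroups}(a), either $x^u=x^{-1}$ and $y^v=y^{-1}$, or $x^u=x$ and $y^v=y$. Hence $x\mapsto y$, $u\mapsto v$ defines an isomorphism $X\to Y$. It satisfies the hypothesis of Lemma~\ref{two-orbits} for $X=B_XH_X$, and Proposition~\ref{babai} completes the proof.
\end{proof}

When $p=3$, an element of order $p$ may permute the three cosets of $H$ other than $H$. The following computation handles this possibility.

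\begin{lem}\label{three}
Suppose that $|c|=4$ and $S\setminus H=\{s_1,s_2,s_3\}$ with $s_i\in c^iH$. Suppose also that some $\alpha\in A$ of odd order permutes $s_1,s_2,s_3$ cyclically and restricts to a group automorphism of $H$. Then $S\setminus H=\langle s_1\rangle\setminus\{1\}$.
\end{lem}

\begin{proof}
The only out-neighbor of $s_i$ in $H$ is $s_{4-i}s_i$. Hence $s_3s_1$, $s_2^2$ and $s_1s_3$ lie in one orbit of $\langle\alpha\rangle$. Put $h=s_1s_3$. As $s_1$ inverts $H$, we have $s_3s_1=h^{s_1}=h^{-1}$. So an automorphism of $H$ of odd order sends $h$ to $h^{-1}$. This forces $h=h^{-1}$, and so $h=1$ because $|H|$ is odd. It follows that $s_2^2=1$ as well. Thus $s_3=s_1^{-1}$, and $s_2$ is the unique involution $s_1^2$.
\end{proof}

We now treat connected digraphs of valency at most $p$. As in~\cite[Lemma~4.3]{XFX}, we pass to the normalizer of $R(H)$, but we need only one of its elements.

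\begin{lem}\label{connected}
Suppose that $\langle S\rangle=K$ and $|S|\leq p$. If $\Gamma$ is not a CI-digraph, then $S$ is a coset of the subgroup of order $p$ in $\Q_{4n}$.
\end{lem}

\begin{proof}
Let $N=\mathrm{N}_A(R(H))$, which contains $R(K)$. By Lemma~\ref{sylow}, $R(H)$ is not a Sylow $p$-subgroup of $A$. Since normalizers grow in $p$-groups, $p$ divides $|N:R(H)|=|c|\,|N_1|$. So $N_1$ has an element $\alpha$ of order $p$. Every vertex is reached from $1$ by a directed path, so some vertex fixed by $\alpha$ has an out-neighbor moved by $\alpha$. Conjugating $\alpha$ by an element of $R(K)$, we may take this fixed vertex to be $1$. Then $|S|=p$, and $\alpha$ permutes $S$ cyclically.

As $H$ is cyclic, there is an integer $r$ with $R(h)^\alpha=R(h^r)$ for all $h\in H$. Therefore
\begin{equation}\label{affine}
(gh)^\alpha=g^\alpha h^r\qquad\text{for all }g\in K\text{ and }h\in H.
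\end{equation}
In particular, $\alpha$ restricts to an automorphism of $H$ and permutes the cosets of $H$. Fix $s\in S$.

Suppose that $s^\alpha\notin sH$. Then the elements of $S$ lie in $p$ distinct cosets, all different from $H$. Hence $p=3$ and $|c|=4$. By Lemma~\ref{three}, $S\cup\{1\}$ is a subgroup. So $\Gamma$ is complete and is a CI-digraph, contrary to assumption.

Thus $s^\alpha=sh$ with $1\neq h\in H$, and \eqref{affine} gives
\[
s^{\alpha^i}=sh^{1+r+\dots+r^{i-1}}\qquad(i\geq1).
\]
From $\alpha^p=1$ we get $r^p\equiv1\pmod{|H|}$, so $r=1+kp$ for some integer $k$. As $p$ is odd,
\[
1+r+\dots+r^{p-1}\equiv p+kp\binom{p}{2}\equiv p\pmod{p^2}.
\]
Now $s^{\alpha^p}=s$ shows that the $p$-element $h$ has order $p$. Since $S\subseteq s\langle h\rangle$ and $|S|=p$, we conclude that $S=s\langle h\rangle$.
\end{proof}

The same two tools, Lemmas~\ref{sylow} and~\ref{three}, settle the case $n=p$.

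\begin{lem}\label{prime}
For every odd prime $p$, the group $\Q_{4p}$ is a DCI-group.
\end{lem}

\begin{proof}
Take $K=\Q_{4p}$, so that $|H|=p$, and suppose that $S$ is not a CI-subset. By taking the complement we may assume that $|S|\leq2p-1$. Let $L$ be a Sylow $p$-subgroup of $A$ containing $R(H)$. If all orbits of $L$ have length $p$, then $L\leq W$ because $p^2\nmid|\Sy_p|$, and this contradicts Lemma~\ref{sylow}. Hence $p^2\leq4p$. So $p=3$, and $L$ has two orbits, of lengths $3$ and $9$. Conjugating $L$ by an element of $R(K)$, we may assume that they are $H$ and $K\setminus H$.

The $3$-group $L_1$ fixes $H$ pointwise, and $L=L_1R(H)$. So each $L_1$-orbit $O\subseteq K\setminus H$ satisfies $OH=K\setminus H$, that is, it meets all three cosets other than $H$. The set $S\setminus H$ is a union of such orbits and has at most $5$ elements. It is therefore empty or a single orbit of length $3$. In the second case Lemma~\ref{three} applies to any element of $L_1$ acting nontrivially on that orbit. Consequently, for some $x$ of order $3$ and $s$ of order $4$, the set $S$ is the union of
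\[
\text{one of }\ \emptyset,\ \{x\},\ \{x,x^2\}\qquad\text{and}\qquad\text{one of }\ \emptyset,\ \{s,s^2,s^3\}.
\]
The six possibilities have different sizes. By Lemma~\ref{subgroups}(b), any two non-CI subsets of size $|S|$ are therefore equivalent. But there is a subset $T$, not equivalent to $S$, with $\Cay(K,T)\cong\Gamma$, and $T$ is itself a non-CI subset of size $|S|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Necessity follows from Theorem~\ref{th1}, and sufficiency for $\ell=1$ is Lemma~\ref{prime}. It remains to treat $G=\Q_{4n}$ with $p$ odd and $m\leq p$.

Suppose that $S$ and $T$ are inequivalent $m$-subsets with $\Cay(G,S)\cong\Cay(G,T)$. Comparing connected components gives $\Cay(\langle S\rangle,S)\cong\Cay(\langle T\rangle,T)$. By Lemma~\ref{subgroups}(c), we may replace $T$ by an equivalent set so that $\langle S\rangle=\langle T\rangle=K$, say, and then no automorphism of $K$ maps $S$ to $T$. So neither $\Cay(K,S)$ nor $\Cay(K,T)$ is a CI-digraph. Lemma~\ref{connected} gives $S=sP$ and $T=tP$, where $P\leq K$ is the unique subgroup of order $p$ in $G$.

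We may choose $s$ and $t$ of the same order. Indeed, if $K\leq\langle a\rangle$, then $K$ is cyclic, and each of the generators $sP$ and $tP$ of $K/P$ contains a generator of $K$. Otherwise $s$ and $t$ lie outside $\langle a\rangle$ and have order $4$. By Lemma~\ref{subgroups}(c), some $\sigma\in\Aut(G)$ maps $s$ to $t$. Since $P^\sigma=P$, we obtain $S^\sigma=T$, a contradiction.
\end{proof}

\end{document}
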